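# Exact Bayesian power spectral estimation of gravitational wave detector noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational wave analyses weight the data by an estimate of the noise power spectrum. The preferred estimates are Bayesian fits to the on-source data. These rely on Markov chains with unknown convergence times, and their ability to whiten the data has been assessed only by experiment. Here we introduce `TreeSpec`, a trans-dimensional Bayesian estimator that needs no Markov chain. For $N$ frequency bins it computes the evidence exactly in $O(N\log N)$ operations, and returns independent posterior draws in $O(N)$ operations each. Within the Whittle noise model, we prove that its worst-case error is optimal up to a logarithm over a class that includes the spline and Lorentzian spectra of `BayesWave`, however narrow the lines. We also prove that data whitened with a posterior draw give asymptotically uniform p-values in both standard Anderson-Darling tests. This holds for each true spectrum, even if the number of lines grows almost as fast as $N^{5/12}$. All results are analytic, and no numerical experiments are reported.

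## I. Introduction

Parameter estimation for a compact binary merger can now be completed in seconds to tens of seconds [1], provided that the noise power spectral density (PSD) is already known. A Bayesian estimate of the PSD can take much longer. In this work we give a Bayesian spectral estimator whose cost is fixed in advance, and whose accuracy and whitening properties can be proved.

The classical estimate is the Welch average of off-source segments [2]. It is sensitive to drifts in the noise [3], and it leaves non-Gaussian whitened data even when the noise is stationary [4]. The `BayesWave` spectral model [5] instead fits splines and Lorentzian lines to the on-source data, using a reversible jump Markov chain.

Gupta and Cornish [6] accelerated `BayesWave` and introduced a fixed dimension sampler, `FastSpec`. Both did far better than Welch averaging in Anderson-Darling tests, but some bias remained. `FastSpec` gave too many small p-values, and the median `BayesWave` spectrum gave too many large ones. Their experiments indicated that whitening with a fair draw from the posterior reduces the second bias. More recently, Edwards [7] integrated out the coefficients of a free-knot spline. On single segments this ran 17–20 times faster than the `BayesWave` spectral model, with better calibrated bands and somewhat larger errors. It still requires a reversible jump chain. Penalized splines have also been developed for multi-channel data [8]. To our knowledge, none of these methods has a bound on its convergence time or a proof that it passes the whitening tests.

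We establish three results for `TreeSpec`.

1. Its trans-dimensional posterior can be summed and sampled exactly, with the same cost scaling as a fast Fourier transform.
2. Its worst-case error for spectra with lines is within a logarithm of the best that any method can achieve.
3. Its fair draws pass both Anderson-Darling tests with asymptotically uniform p-values.

Several ingredients are borrowed. The recursion over partitions is context tree weighting [9], which has been adapted to many other problems [10]. Near-optimal rates are known for penalized piecewise polynomial fits, including fits to spectra [11]. Shen and Ghosal [12] gave a series posterior that avoids Markov chains, with rates for globally smooth spectra. Our use of relative entropy to bound errors follows Ref. [13]. The new design element is a family of quadratic inverse spectra that is fine enough to be accurate and small enough to sum exhaustively.

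Residuals formed with a fair draw are known to be exactly calibrated *on average over the prior* [14]. For a fixed true parameter, asymptotic calibration is known in regular models of fixed dimension [15]. Another approach recalibrates the test by simulating data conditional on posterior draws [16]. Our third result concerns the unmodified tests, a fixed spectrum that need not belong to the fitted family, and a model whose dimension is chosen by the data and grows with $N$.

Section II sets out the noise model, Section III the algorithm, and Section IV its accuracy. Section V treats the whitening tests and compares methods, and Section VI discusses limitations. The longer proofs are in the appendices.

## II. Spectral Estimation

We adopt the Whittle model used in Refs. [5–7]. The Fourier amplitudes $d_1,\dots,d_N$ are independent circular complex Gaussians, normalized so that $I_j=|d_j|^2$ has mean $S_j$. A model is specified by its inverse spectrum $\lambda_j$, and has likelihood

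$$L_\lambda(d)=\prod_j \frac{\lambda_j}{\pi}\,e^{-\lambda_jI_j}. \tag{1}$$

We write $L_S$ for the true density. We take $N\ge2$ to be a power of two, and assume known bounds $0<S_-\le S_j\le S_+$, which may be very loose. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

Let $x_j=\lambda_jS_j$ be the ratio of the true spectrum to the estimate. We measure the error by

$$\mathcal E=\frac1N\sum_j\log\frac{1+x_j}{2\sqrt{x_j}}=\frac1N\sum_j\log\cosh\frac{\log x_j}{2}. \tag{2}$$

This is the Bhattacharyya distance per bin. For small errors it is one eighth of the mean square fractional error.

To describe spectra with lines, measure frequency $\nu$ in bins, so that the band is $[0,N]$ and bin $j$ lies at $\nu=j-\frac12$. Mark at most $J$ frequencies, and let $\Delta(\nu)$ be the distance to the nearest mark. We say that $S$ belongs to the class $\mathcal S(V,J)$ if, for some choice of marks, it is three times differentiable away from them and

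$$|S^{(k)}(\nu)|\le \kappa(\nu)^kS(\nu),\qquad \kappa(\nu)=\frac VN+\frac5{\Delta(\nu)},\qquad k=1,2,3. \tag{3}$$

Here $V$ measures the roughness of the broadband noise. We assume $1\le V+J\le N$. The algorithm is not told $V$, $J$ or the marks.

This class includes the `BayesWave` spectra $S_S(1+S_L)$ and $S_S+S_L$, where $\log S_S$ is a cubic or Akima spline and

$$S_L(f)=\sum_i\frac{A_i}{(f/f_i)^2+Q_i^2\,[1-(f/f_i)^2]^2}. \tag{4}$$

To see this, mark the knots and the frequencies $\bar f_i=f_i\,{\rm Re}\sqrt{1-1/(4Q_i^2)}$. Each denominator in Eq. (4) has four roots, with real parts $\pm\bar f_i$. At any positive frequency, all of them are at least $\Delta$ bins away. The first three derivatives of a line, divided by its value, are therefore at most $4/\Delta$, $20/\Delta^2$ and $120/\Delta^3$ in magnitude.

A bound of the form (3) is preserved when positive functions are added, and the values of $\kappa$ add when they are multiplied. So $J$ is the number of knots and lines. The value of $V$ depends only on the spline and the bandwidth, and is independent of the segment duration, the heights $A_i$ and the quality factors $Q_i$.

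## III. Exact Bayesian Spectral Estimation

### A. The Spectral Model

The model divides the band into blocks by repeated halving. In a block $B$ of $n$ bins, let $u_j\in(0,1)$ be the fractional position of bin $j$. The inverse spectrum is $\lambda_j=a_B\,g(u_j)$, with amplitude $a_B$ and shape

$$g(u)=e^{k/r}(1-u)^2+2u(1-u)+e^{l/r}u^2 . \tag{5}$$

Here $r=\lfloor\sqrt n\rfloor$, and $k,l$ are integers between $-r$ and $r$. There are $M_n=(2r+1)^2\le9n$ shapes, each with $e^{-1}\le g\le e$. The grid spacing matches the precision with which $n$ bins can measure a shape.

The prior $\Pi$ is generated recursively, starting from the whole band. A block of size $n\ge2$ is halved with probability $q_n=1/(16M_n)$, and $q_1=0$. A block that is not halved receives a uniformly chosen shape. It also receives an independent Gamma distributed amplitude, with shape parameter $\alpha$ and rate $\beta$ given by

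$$\alpha=\frac1{\log(eS_+/S_-)}\le1,\qquad \beta=\frac{S_-}{e}.$$

We write $m$ for a partition together with its shapes, $|m|$ for its number of blocks, and $\Pi_m$ for its prior probability. Lines need no separate model, since they are represented by small blocks.

### B. Evidence and Fair Draws

Let $W_B(g)=\sum_{j\in B}g(u_j)I_j$. Integrating over the amplitude gives

$$Z_B(g)=\frac{\beta^\alpha\,\Gamma(n+\alpha)}{\pi^n\,\Gamma(\alpha)}\;\frac{\prod_{j\in B}g(u_j)}{[\beta+W_B(g)]^{n+\alpha}}. \tag{6}$$

If $B'$ and $B''$ are the halves of $B$, the evidence for the data in $B$ is

$$Z_B=\frac{1-q_n}{M_n}\sum_gZ_B(g)+q_nZ_{B'}Z_{B''}. \tag{7}$$

Its value for the whole band is the full evidence $Z(d)$.

A fair draw is made from the top down. Halve $B$ with probability $q_nZ_{B'}Z_{B''}/Z_B$. Otherwise choose $g$ with probability proportional to $Z_B(g)$, and set

$$a_B=\frac{G_B+G_B'}{\beta+W_B(g)}, \tag{8}$$

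where $G_B$ and $G'_B$ are independent unit-rate Gamma variables with shape parameters $n$ and $\alpha$. Each step samples the exact conditional posterior.

**Result 1.** *For any data, the evidence is a recursive sum of at most $9N(1+\log_2N)$ terms of the form (6), and costs $O(N\log N)$ operations. Each independent posterior draw then costs $O(N)$ operations.*

We count arithmetic, special function evaluations and standard random variates as single operations.

*Proof.* By Eq. (5), $W_B(g)$ is a linear combination of three sums over the block. These are computed once, at cost $O(n)$.

The product in Eq. (6) does not depend on the data. Number the bins of the block from $0$ to $n-1$, and factor $g(u_j)$ as a polynomial in $j$. Each root $t$ contributes $\prod_j|j-t|=|\Gamma(n-t)/\Gamma(-t)|$, or $\Gamma(t+1)/\Gamma(t+1-n)$ if $t$ is real and exceeds $n-1$. Each term therefore costs $O(1)$.

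There are $N/n$ blocks of size $n$, each with at most $9n$ shapes, and there are $1+\log_2N$ sizes. A draw visits fewer than $2N$ blocks and examines at most $9N$ shapes. ∎

For 128 seconds of data extending to 4096 Hz, $N=2^{19}$. The sum over every partition and shape then has at most $180N$ terms, as many as 180 evaluations of Eq. (1). The quantity $Z(d-h)$ is also the exact likelihood for a waveform $h$, marginalized over the noise spectrum.

## IV. Accuracy of the Spectral Estimates

For a block with shape $g$, define

$$s_B=\frac1n\sum_{j\in B}g(u_j)S_j,\qquad \mu_B=n\log s_B-\sum_{j\in B}\log[g(u_j)S_j]\ge0 .$$

The misfit $\mu_B$ vanishes when $g$ is proportional to $1/S$ on the block. All our upper bounds depend on the true spectrum through the single number

$$D=\min_m\sum_{B\in m}(\mu_B+c_*),\qquad c_*=\tfrac52\log N+\log\tfrac1\alpha+10 . \tag{9}$$

The dynamic range enters $c_*$ only through $\log\log(eS_+/S_-)$.

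**Result 2.** *For every spectrum between $S_-$ and $S_+$, a fair draw satisfies*

$$\mathbb E\,\mathcal E\le 4D/N. \tag{10}$$

*If the spectrum belongs to $\mathcal S(V,J)$, then*

$$\frac DN\le C\,c_*\left(\frac{V+J}{N}\right)^{6/7}. \tag{11}$$

*Conversely, suppose $S_+\ge3S_-$. Then every estimator based on the same data has $\mathbb E\,\mathcal E\ge c\,[(V+J)/N]^{6/7}$ for some spectrum in this class.*

The proof is in Appendices A and B. Since $\mathcal E$ is convex in $\log\lambda$, Eq. (10) also holds for the average of the log spectrum over any number of draws.

Appendix B gives two further facts. First, an unsubtracted signal or glitch with signal-to-noise ratio $\rho$ adds at most $C\rho^2/N$ to the error bound for this class. Second, every estimator has worst-case error at least $cJ/N$ on the smaller `BayesWave` family with $J$ lines. For $V\le J$, even an infinitely long `BayesWave` chain can therefore improve on our worst-case error by at most a factor $Cc_*(N/J)^{1/7}$ on its own family.

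The bounds carry over to matched filtering. For a fixed template $h$, the noise in the filter output is $X(\lambda)=2\,{\rm Re}\sum_j\lambda_jh_j^*d_j$. Let $S_j^-\le S_j$ be any known positive lower envelope, and clip the draw to $\lambda_j'=\min(\lambda_j,1/S_j^-)$. Then

$$\frac{\mathbb E\,[X(\lambda')-X(1/S)]^2}{\mathbb E\,X(1/S)^2}\le\frac{CD}{N_h},\qquad N_h=\frac{\sum_j|h_j|^2/S_j}{\max_j|h_j|^2/S_j^-}, \tag{12}$$

where $N_h$ is the effective number of bins occupied by the template. This is proved at the end of Appendix A.

## V. Performance Comparison

We judge the whitening by the two tests used in Ref. [6]. Let $w$ be the vector of $2N$ whitened samples $\sqrt{2\lambda_j}\,{\rm Re}\,d_j$ and $\sqrt{2\lambda_j}\,{\rm Im}\,d_j$, and let $F_w$ be their empirical distribution function. We call a vector *white* if its entries are independent $\mathcal N(0,1)$ variables. With $\Phi$ and $\phi$ the standard normal distribution function and density, define

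$$\|F\|^2=\int F(t)^2\,\omega(t)\,dt,\qquad \omega=\frac{\phi}{\Phi(1-\Phi)} .$$

The $\mathcal N(0,1)$ test uses the Anderson-Darling statistic $A^2=2N\|F_w-\Phi\|^2$. The normality test first standardizes $w$ by its sample mean and standard deviation. For white data, both statistics have continuous limiting distributions [17].

**Result 3.** *Fix any spectrum between $S_-$ and $S_+$, and whiten the data with one fair draw.*

*(a) Divide the bins into $N_b$ fixed bands. Apply to each band any test whose p-value is uniform for white data. The distribution of the p-value, averaged over bands, is within total variation distance $\sqrt{D/(2N_b)}$ of uniform.*

*(b) There is an exactly white vector $w^\circ$, defined jointly with $w$, such that*

$$\mathbb E\,\sqrt{2N}\,\|F_w-F_{w^\circ}\|\le C\eta,\qquad \eta=\Big(\frac DN\Big)^{1/4}+\frac{D\log N}{\sqrt N}. \tag{13}$$

*Along any sequence of spectra with $\eta\to0$, the full-band p-values of both Anderson-Darling tests converge to the uniform distribution.*

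The proof is in Appendix C. For a fixed `BayesWave` spectrum observed for longer and longer times, Eq. (11) gives $\eta=O(N^{-3/14}\log^{1/4}N)$. More generally, with $S_\pm$ fixed, $\eta\to0$ whenever $V+J=O(N^{5/12-\epsilon})$ for some $\epsilon>0$. The requirement that $D$ be small compared with $\sqrt N$ resembles the one known for regression residuals [18].

The reason for part (b) is that, to first order, errors in the spectrum affect $F_w$ only through the total whitened power. The variables $G_B$ in Eq. (8) sum to a Gamma variable with shape parameter $N$, whichever partition the data select. A fair draw therefore gives the total power the same fluctuations as white noise, up to a small correction. This accounts, in a trans-dimensional model, for the behavior seen with a two-parameter toy model in Ref. [6].

Results 2 and 3 need to be read together, because passing the tests does not imply accuracy. For example, take $\lambda_j=G_j/I_j$ with independent unit exponentials $G_j$. This whitens the data exactly, yet its error does not decrease with $N$.

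For comparison, consider a Welch mean or median of $K$ independent segments of stationary noise. The ratios $x_j$ are then independent, with a non-degenerate distribution that depends only on $K$. The expected error is a positive constant, whatever the segment length. The whitened samples follow a fixed non-Gaussian distribution [4], so $A^2$ grows at least in proportion to $N$ and its p-value tends to zero.

For the Welch mean with $K\ge3$, we have $\mathbb Ex_j=K/(K-1)$ and $\mathbb Ex_j^2=K^2/[(K-1)(K-2)]$. Even after the best overall rescaling, the relative filter error in Eq. (12) is $1-(\mathbb Ex_j)^2/\mathbb Ex_j^2=1/(K-1)$.

The table summarizes the comparison for a fixed spectrum and increasing $N$. A dash means that we know of no proved result.

| Method | Computation | Expected error | $\mathcal N(0,1)$ test p-values |
|---|---|---|---|
| Welch, fixed $K$ | $O(KN\log N)$ | constant | tend to zero |
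| `FastSpec` [6] | Markov chain | – | slight bias low (measured) |
| `BayesWave` [6] | reversible jump chain | – | bias high for the median, less for draws (measured) |
| Free-knot spline [7] | reversible jump chain | – | – |
| `TreeSpec` | exact, $O(N\log N)$ | $O(N^{-6/7}\log N)$ | tend to uniform (proved) |

## VI. Conclusions

Trans-dimensional Bayesian spectral estimation can be done exactly in $O(N\log N)$ operations, with no burn-in, proposal tuning or convergence checks. The resulting estimates have nearly optimal worst-case error for spectra with arbitrarily sharp lines, and their fair draws are asymptotically calibrated in both whitening tests.

These are guarantees within the Whittle model. They do not cover correlations between bins caused by windowing, or non-stationary noise. Result 3 assumes that transients have been removed. The constants $C$ have not been optimized, and the bounds are not expected to be numerically informative for segments of a few seconds.

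We have not implemented the algorithm, so we make no claim about wall-clock times or errors on detector data. Nor do we claim coverage for credible bands on the spectrum. A comparison on the data sets of Refs. [6, 7] is the natural next step.

## Appendix A: Relative Entropy Bounds

We use the Donsker-Varadhan inequality. For probability distributions $P$ and $R$, with relative entropy ${\rm KL}(P\|R)$,

$$\mathbb E_PF\le{\rm KL}(P\|R)+\log\mathbb E_Re^F. \tag{A1}$$

Let $\mathbb P$ be the actual joint law of the data and the draw, where the draw includes $m$ and the amplitudes. Unlabelled expectations refer to $\mathbb P$. We compare it with two reference laws,

$$\mathbb P_1=\Pi(d\lambda)\,L_\lambda(d),\qquad \mathbb P_0=\Pi(d\lambda)\,L_S(d).$$

Write $E_j=I_j/S_j$. Under $\mathbb P_0$, the $E_j$ are independent unit exponentials, independent of the draw. Under $\mathbb P_1$, the same is true of the $x_jE_j$.

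**The evidence.** Fix a block and a shape, and write $s=s_B$. The choices of $\alpha$ and $\beta$ give $\beta\le s$ and $\alpha\log(s/\beta)\le2$. By Jensen's inequality, $\mathbb E\log(\beta+W_B)\le\log[(n+1)s]$. If $L_{S,B}$ is the true density on the block, Eq. (6) gives

$$\mathbb E\log\frac{L_{S,B}}{Z_B(g)}\le\mu_B+\alpha\log\frac s\beta+\log\Gamma(\alpha)+\big[(n+\alpha)\log(n+1)-n-\log\Gamma(n+\alpha)\big].$$

Here $\Gamma(\alpha)\le1/\alpha$. Stirling's lower bound, together with $(n+\alpha)\log\frac{n+1}{n+\alpha}\le1-\alpha$, shows that the bracket is at most $\frac12\log(n+1)+0.1$.

A model has $|m|-1$ splits, so $-\log\Pi_m\le|m|\,[2\log(9N)+\log16+0.01]$. Also $Z\ge\Pi_m\prod_BZ_B(g_B)$ for every $m$. Adding these contributions and minimizing over $m$ gives

$${\rm KL}(\mathbb P\|\mathbb P_1)={\rm KL}(L_S\|Z)\le D. \tag{A2}$$

The equality holds because both joint laws have the same conditional distribution given the data.

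**The size of the drawn model.** Let $\Omega_n=\sum_m\Pi_m^{1/2}$ for a block of size $n$. Then $\Omega_1=\sqrt{M_1}$ and

$$\Omega_n\le\sqrt{M_n}+\frac{\Omega_{n/2}^2}{4\sqrt{M_n}}.$$

Induction gives $\Omega_n\le2\sqrt{M_n}$. Hence $\log\Omega_N\le c_*/5\le D/5$. Apply Eq. (A1) with reference $\mathbb P_1$ and $F=-\frac12\log\Pi_m$. Since $M_n\ge9$,

$$(\log9)\,\mathbb E|m|\le\mathbb E[-\log\Pi_m]\le\tfrac{12}5D. \tag{A3}$$

**Overfitting.** Fix $m$, and let $\hat L_m$ be the likelihood maximized over the amplitudes. In one block, put $\gamma_j=g(u_j)S_j$, $R=\sum_jE_j$ and $y_j=E_j/R$. The block contributes to $\hat L_m/L_S$ the factor

$$\frac{\prod_j\gamma_j}{(\sum_j\gamma_jy_j)^n}\times\Big(\frac nR\Big)^ne^{R-n}.$$

The variable $R$ is Gamma distributed with shape parameter $n$, and is independent of $y$. The first factor is the conditional mean, given $y$, of the likelihood ratio $\prod_j\gamma_je^{-(\gamma_j-1)E_j}$. It therefore has mean one. By Stirling's bounds, the square root of the second factor has mean

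$$(2n/e)^{n/2}\,\Gamma(n/2)/\Gamma(n)\le\sqrt2\,e^{1/(6n)}<2 .$$

So $Y_m=2^{-|m|}(\hat L_m/L_S)^{1/2}$ has mean at most one for each fixed $m$. For the model that is actually drawn, Jensen's inequality gives

$$\mathbb E\log\frac{\Pi_m^{1/2}Y_m}{\Omega_N}\le\mathbb E\log\sum_{m'}\frac{\Pi_{m'}^{1/2}Y_{m'}}{\Omega_N}\le0. \tag{A4}$$

Using $L_\lambda\le\hat L_m$ and Eq. (A3),

$$\mathbb E\log\frac{L_\lambda}{L_S}\le(2\log2)\,\mathbb E|m|+\mathbb E[-\log\Pi_m]+2\log\Omega_N\le5D. \tag{A5}$$

Adding this to Eq. (A2) gives

$${\rm KL}(\mathbb P\|\mathbb P_0)\le6D. \tag{A6}$$

**The error.** Under $\mathbb P_1$, the mean of $(L_S/L_\lambda)^{1/2}$ given the draw is $\prod_j2\sqrt{x_j}/(1+x_j)=e^{-N\mathcal E}$. Take $F=N\mathcal E-\frac12\log(L_\lambda/L_S)$ in Eq. (A1). Then $N\,\mathbb E\,\mathcal E\le D+\frac52D$, which proves Eq. (10).

**Further moments.** Call a bin *good* if $\frac12\le x_j\le2$, and *bad* otherwise. Put $\delta_j=|x_j-1|$. A term in Eq. (2) is at least $c\delta_j^2$ for a good bin, and at least $c$ for a bad bin. So $\sum_{\rm good}\delta_j^2$ and the number of bad bins both have mean at most $CD$.

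Next apply Eq. (A1) to the following functions, each of which has $\mathbb E\,e^F\le1$ under the stated reference:

- $\sum_{\rm good}\delta_j^2(\frac12E_j-1)$ and $\sum_{\rm bad}(\frac12E_j-\log2)$, under $\mathbb P_0$;
- $\sum_{\rm bad}(\frac12x_jE_j-\log2)$ and $\sum_B(\frac12\beta a_B-\log2)$, under $\mathbb P_1$.

Together with Eq. (A3), this gives

$$\mathbb E\Big[\sum_{\rm good}\delta_j^2(1+E_j)+\sum_{\rm bad}(1+E_j+x_jE_j)+\sum_B(1+\beta a_B)\Big]\le CD. \tag{A7}$$

**The matched filter.** The phases of the $d_j$ are uniform, and are independent of the $I_j$ and the draw. The numerator in Eq. (12) is therefore $2\sum_j|h_j|^2\,\mathbb E[I_j(\lambda'_j-1/S_j)^2]$, and the denominator is $2\sum_j|h_j|^2/S_j$. The quantity $I_j(\lambda_j'-1/S_j)^2$ is at most $\delta_j^2E_j/S_j^-$ for a good bin, and at most $(E_j+x_jE_j)/S_j^-$ for a bad bin. Equation (12) follows from Eq. (A7).

## Appendix B: Spectra with Lines

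**Upper bound.** Let $\kappa_B$ be the supremum of $\kappa$ over the interval covered by $B$. Build a partition by halving a block whenever $n\ge2$ and $n^{7/6}\kappa_B>\frac12$.

We first show that every final block has a shape with $\mu_B\le1$. A single bin has $\mu_B=0$. Any other final block has $\theta=n\kappa_B\le\frac12n^{-1/6}$.

By Eq. (3), the first three derivatives of $1/S$, divided by its value, are bounded by $\kappa_B$, $3\kappa_B^2$ and $13\kappa_B^3$. The quadratic Taylor polynomial of $1/S$ about the center of the block therefore has fractional error at most $\frac{13}{48}e^\theta\theta^3\le\frac12\theta^3$.

Up to scale, this polynomial is $1+b_1(u-\frac12)+b_2(u-\frac12)^2$, with $|b_1|\le\frac12$ and $|b_2|\le\frac38$. Its coefficients in the basis $(1-u)^2$, $2u(1-u)$, $u^2$ are

$$1-\tfrac12b_1+\tfrac14b_2,\qquad 1-\tfrac14b_2,\qquad 1+\tfrac12b_1+\tfrac14b_2 .$$

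The ratios of the outer coefficients to the middle one lie in $[e^{-1},e]$. The basis functions are non-negative, so rounding these ratios to the grid in Eq. (5) changes the logarithm of the polynomial by at most $1/(2r)$.

For the resulting shape, $\log[g(u_j)S_j]$ ranges over an interval of length at most $1.1\,\theta^3+1/r\le2.2/\sqrt n$. Hoeffding's lemma states that $\log\mathbb Ee^Y-\mathbb EY\le\ell^2/8$ when $Y$ is confined to an interval of length $\ell$. Applied to a uniformly chosen bin, it gives $\mu_B\le1$.

It remains to count the blocks. Let $n_*=[N/(4V+4J)]^{6/7}$. There are at most $2N/n_*$ dyadic blocks with $n>n_*$. A block with $n\le n_*$ has $n^{7/6}V/N\le\frac14$, so it is halved only if it lies within $20n^{7/6}$ of a mark. At most $42Jn^{1/6}$ blocks of size $n$ do so. Summing over dyadic sizes,

$$|m|\le1+2N/n_*+CJn_*^{1/6}\le C(V+J)^{6/7}N^{1/7}.$$

This proves Eq. (11).

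**Unsubtracted transients.** Add a fixed waveform $h$ to the data, with $\rho^2=2\sum_j|h_j|^2/S_j$. This leaves the entropy of the data unchanged, and increases $\mathbb EW_B$ by $\sum_jg(u_j)|h_j|^2$. The model just constructed has $g(u_j)S_j/s_B\le5$, so the bound that it supplies in Eq. (A2) increases by at most $5\rho^2/2$.

The shifted data have relative entropy $\rho^2/2$ from $L_S$. By Eq. (A1), the zero in Eq. (A4) is then replaced by $\rho^2/2$. The remaining steps leading to Eq. (10) are unchanged, so the error bound increases by at most $C\rho^2/N$.

**Lower bound.** We use Assouad's construction [19]. Space the marks evenly, so that $\kappa\ge(V+J)/N$. Divide the band into $\lfloor N/\ell\rfloor$ cells of $\ell=\lfloor[N/(V+J)]^{6/7}\rfloor$ bins, and set $S=S_-$ on any remainder.

Fix a smooth bump $0\le\chi\le1$, supported in $(0,1)$ and equal to one on $[\frac14,\frac34]$. In each cell choose either $S=S_-$ or $S=S_-(1+\varepsilon\chi)$, with $\chi$ stretched across the cell and $\varepsilon=c_0\ell^{-1/2}$. For $k\le3$,

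$$|S^{(k)}|/S\le Cc_0\,\ell^{-k-1/2}\le Cc_0\,\ell^{-7k/6}.$$

All these spectra therefore satisfy Eq. (3) if $c_0\le1$ is a small enough absolute constant.

Two spectra that differ in one cell give data distributions with relative entropy at most $\ell\varepsilon^2/2\le\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$. For any estimate, the contributions of that cell to $N\mathcal E$ under the two spectra sum to at least $c\ell\varepsilon^2$, by convexity of Eq. (2). Averaging over all choices, each cell contributes at least a positive constant to $N\,\mathbb E\,\mathcal E$. Some choice therefore has $\mathbb E\,\mathcal E\ge c/\ell$, which completes the proof of Result 2.

For the `BayesWave` family, take a flat spline and $J$ lines centered on distinct bins, each with height $0$ or $c_0$. Let $Q_i\to\infty$, so that each line affects only its own bin. The same argument, with $J$ cells of one bin each, gives $\mathbb E\,\mathcal E\ge cJ/N$.

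## Appendix C: P-values for Fair Draws

**Narrow bands.** Under $\mathbb P_1$ the vector $w$ is white. Relative entropy cannot increase under a transformation, so by Eq. (A2) the actual law of $w$ has relative entropy at most $D$ from white noise. White noise is a product distribution, so the relative entropies of the separate bands sum to at most $D$. The same is then true of their p-values. Convexity and Pinsker's inequality give Result 3(a).

**An expansion of the empirical distribution.** We work in the Hilbert space with the norm of Section V. The weight $\omega$ is continuous and positive, and $\omega(t)/|t|\to1$ as $|t|\to\infty$. Define the functions

$$\psi_z(t)=\mathbf 1\{z\le t\}-\Phi(t),\qquad v(t)=-\tfrac12t\phi(t).$$

Direct integration gives $\|\psi_z\|^2=-1-\log\Phi(z)-\log[1-\Phi(z)]\le C(1+z^2)$.

We need the following inequality of Klein and Rio (Lemma 3.4 of Ref. [20], at $t=\frac13$, applied to linear functionals). Let $\zeta_i$ be independent, centered random elements of a separable Hilbert space, with $\|\zeta_i\|\le b$. Put $Y=\|\sum_i\zeta_i\|$ and $\mathcal V=\sup_{\|h\|=1}\sum_i\mathbb E\langle h,\zeta_i\rangle^2$. Then

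$$\log\mathbb E\,e^{Y/(3b)}\le\frac{5\,\mathbb EY}{9b}+\frac{\mathcal V}{9b^2}. \tag{C1}$$

**Lemma.** *Let $z\in\mathbb R^{2N}$ be white, and let $w_i=\sqrt{x_i}\,z_i$, where the $x_i>0$ are random and may depend on $z$. Define good and bad indices, and $\delta_i$, as in Appendix A. Suppose that for some $\Lambda\ge1$:*

*(i) the law of $(x,z)$ has relative entropy at most $\Lambda$ from a reference law under which $z$ is white and independent of $x$;*

*(ii) $\mathbb E[\sum_{\rm good}\delta_i^2+\sum_{\rm bad}(1+z_i^2+w_i^2)]\le\Lambda$.*

*Then $\mathbb E|\sum_i(w_i-z_i)|\le C\Lambda$, and*

$$\mathbb E\Big\|\sum_i(\psi_{w_i}-\psi_{z_i})-(|w|^2-|z|^2)\,v\Big\|\le C\big[(N\Lambda)^{1/4}+\Lambda\log N\big]. \tag{C2}$$

*Proof.* For the first claim, the bad indices are controlled by (ii). For the good indices, use Eq. (A1) with $F=|\sum_{\rm good}(\sqrt{x_i}-1)z_i|-\frac12\sum_{\rm good}\delta_i^2$. This has $\mathbb E\,e^F\le2$ under the reference law.

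The expression in Eq. (C2) is $\sum_i\xi_i$, where

$$\xi_i=\psi_{w_i}-\psi_{z_i}-(x_i-1)z_i^2\,v.$$

Since $\|\xi_i\|\le C(1+z_i^2+w_i^2)$, the bad indices contribute at most $C\Lambda$.

For a good index, let $\mathbb E'$ denote the average over a standard normal $z_i$ with $x_i$ held fixed. Then $\mathbb E'\xi_i(t)=\Phi(t/\sqrt{x_i})-\Phi(t)-(x_i-1)v(t)$. The term linear in $x_i-1$ cancels, and the Taylor remainder is at most $C\delta_i^2(1+|t|^3)e^{-t^2/4}$. Hence

$$\|\mathbb E'\xi_i\|\le C\delta_i^2. \tag{C3}$$

Up to sign, $\psi_{w_i}-\psi_{z_i}$ is the indicator of the interval $U$ between $z_i$ and $w_i$. A point $t$ lies in $U$ with probability at most $C\delta_i|t|e^{-t^2/4}$. When it does, $\int_U\omega\le C\delta_i|t|(1+|t|)$. The Cauchy-Schwarz inequality gives $\langle h,\mathbf 1_U\rangle^2\le(\int_U\omega)(\int_Uh^2\omega)$. Exchanging the integral over $t$ with the average, and including the term proportional to $v$, we obtain

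$$\mathbb E'\|\xi_i\|^2\le C\delta_i,\qquad \sup_{\|h\|=1}\mathbb E'\langle h,\xi_i\rangle^2\le C\delta_i^2. \tag{C4}$$

Now truncate and center the good terms. Put $\xi_i'=\xi_i\mathbf 1\{z_i^2\le8\log N\}$ and $\zeta_i=\xi_i'-\mathbb E'\xi'_i$. The discarded part has norm at most $C(1+z_i^2)\mathbf 1\{z_i^2>8\log N\}$. This has mean at most $CN^{-2}$ under both laws, since $z_i$ is standard normal under both. By Eq. (C3) and (ii), replacing $\sum_{\rm good}\xi_i$ by $\sum_{\rm good}\zeta_i$ costs at most $C\Lambda$ in expected norm.

Under the reference law, conditional on $x$, Eq. (C1) applies to $Y=\|\sum_{\rm good}\zeta_i\|$ with $b=C\log N\ge1$. By Eq. (C4),

$$\mathbb E'Y\le C\Big(\sum_{\rm good}\delta_i\Big)^{1/2}\le C\Big(N\sum_{\rm good}\delta_i^2\Big)^{1/4},\qquad \mathcal V\le C\sum_{\rm good}\delta_i^2 .$$

Apply Eq. (A1) with $F=Y/(3b)-5\,\mathbb E'Y/(9b)-\mathcal V/(9b^2)$. Under the actual law this gives

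$$\mathbb EY\le3b\Lambda+C(N\Lambda)^{1/4}+C\Lambda,$$

where we have used (ii) and Jensen's inequality. ∎

**The white comparison vector.** Let $z$ be the data whitened with the true spectrum, and assign each $x_j$ to both real samples in bin $j$. By Eqs. (A6) and (A7), the lemma applies to the fair draw with $\Lambda=CD$.

Let $G=\sum_BG_B$, using the variables in Eq. (8). Given the data and $m$, it is Gamma distributed with shape parameter $N$. It is therefore independent of $z$. Put

$$\tilde G=|z|^2/2,\qquad x^\circ=G/\tilde G,\qquad w^\circ=\sqrt{x^\circ}\,z .$$

The vector $w^\circ$ has a uniform direction and an independent squared length $2G\sim\chi^2_{2N}$, so it is exactly white.

The lemma also applies to $w^\circ$, with $\Lambda=C$. To check (i), take a reference law with $\log x^\circ$ normal, of mean zero and variance $4/N$. Both $\log G$ and $\log\tilde G$ have variance at most $2/N$, so $\mathbb E(\log x^\circ)^2\le4/N$. Given $z$, the density of $\log x^\circ$ is at most $N^Ne^{-N}/\Gamma(N)\le\sqrt{N/2\pi}$. The relative entropy is therefore at most $\log2+\frac12$.

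To check (ii), note that $|x^\circ-1|\le2|\log x^\circ|$ when $x^\circ$ is good, so the first sum has mean at most 32. The probability that $x^\circ$ is bad is at most $Ce^{-cN}$ by the Chernoff bound. The Cauchy-Schwarz inequality then bounds the mean of the second sum by $CNe^{-cN}\le C$.

Equation (8) gives $|w|^2=2\sum_Ba_BW_B=2G+2\sum_B(G_B'-\beta a_B)$. Since each $G'_B$ has conditional mean $\alpha\le1$, Eq. (A7) implies

$$\mathbb E\,\big||w|^2-|w^\circ|^2\big|\le CD. \tag{C5}$$

Subtract the expansions (C2) for $w$ and $w^\circ$. The terms involving only $z$ cancel, and Eq. (C5) bounds the remaining term proportional to $v$. Thus

$$\mathbb E\,2N\|F_w-F_{w^\circ}\|\le C\big[(ND)^{1/4}+D\log N\big],$$

which is Eq. (13).

**The two tests.** For the $\mathcal N(0,1)$ test, the triangle inequality gives $\mathbb E|A(w)-A(w^\circ)|\le C\eta$.

For the normality test, let $\bar w$ and $\sigma$ be the sample mean and standard deviation. After a change of variable, the statistic is

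$$A_*^2(w)=2N\int\Big[F_w(t)-\Phi\Big(\frac{t-\bar w}\sigma\Big)\Big]^2\,\frac1\sigma\,\omega\Big(\frac{t-\bar w}\sigma\Big)\,dt .$$

By the first claim of the lemma and Eq. (C5), the pairs $(\bar w,\sigma)$ for $w$ and $w^\circ$ differ by $O_P(D/N)$. When $\eta\to0$, both pairs tend to $(0,1)$ in probability. Both weights then equal $\omega(t)[1+o_P(1)]$ uniformly in $t$, by the properties of $\omega$ stated above. The two fitted normal distribution functions differ in norm by $O_P(D/N)$. Combining this with Eq. (13),

$$A_*(w)=[1+o_P(1)]\,A_*(w^\circ)+O_P(\eta).$$

Each statistic therefore has the same limiting distribution as it has for white data. These limits are continuous [17], so the null distribution functions converge uniformly, and the p-values converge to the uniform distribution. This completes the proof of Result 3.
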